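# The complete hierarchy of generalized quasielliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all numerical semigroups whose toric compactification of the affine line is equivariantly normal. They are also exactly the semigroups of the monomial singularities that appear on regular curves after ground field extension. For each of them we compute the automorphism group scheme, give equations for all twisted forms, decide which forms are regular, and find the fields over which regular forms exist. The curves $X_{p,n}$ of Hilario and Schröer are special cases. For these we compute the set of isomorphism classes of twisted forms for every $n$.

## 1. Introduction

Throughout, $K$ denotes a field of characteristic $p>0$. Each numerical semigroup $\Gamma\subset\mathbb N$ defines a *toric compactification*
$$X_\Gamma=\operatorname{Spec}K[T^\Gamma]\cup\operatorname{Spec}K[T^{-1}]$$
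of the affine line. Our aim is to decide when its singularity can be removed by twisting, and then to describe all twisted forms.

For $\Gamma=\langle2,3\rangle$ the regular twisted forms are the *quasielliptic curves* of Bombieri and Mumford [BM], whose equations were found by Queen [Q]. Hilario and Schröer [HS] extended this picture to the semigroups
$$\Gamma_{p,n}=\langle p^n,p^n-p^{n-1},\dots,p^n-1\rangle .$$
They proved that the resulting curves $X_{p,n}$ are *equivariantly normal*, in the sense of Brion [B2], for an infinitesimal group scheme $U_n$. They also showed that the automorphism group scheme is $\mathbb G_a\rtimes U_n\rtimes\mathbb G_m$ for $p^n\ge3$. The semigroups were found by computer experiments. The twisted forms were treated for $n\le2$, and the general case was left open.

Two elementary conditions turn out to govern the situation. Let $a_0,\dots,a_n$ be positive integers prime to $p$, with $a_n=1$, and set $\Gamma=\langle a_0,pa_1,\dots,p^na_n\rangle$. We call the sequence, and also the semigroup, *admissible* if

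- **(A1)** $p^{j+1}(a_j-a_{j+1})=e_jp^n$ with integers $e_j\ge0$, for $0\le j<n$;
- **(A2)** $p^i(a_i-a_j)\in\Gamma$ for $0\le i<j<n$.

**Theorem** (See Theorem 4.3). *For a numerical semigroup $\Gamma$, the following are equivalent:*

1. *$\Gamma$ is admissible.*
2. *$X_\Gamma$ is equivariantly normal for the action of some finite group scheme.*
3. *$X_\Gamma$ has a regular twisted form after some ground field extension.*
4. *There is a regular curve $Y$ over some field $L$ of characteristic $p$ such that $\bar L[[T^\Gamma]]$ is a complete local ring of $Y\otimes\bar L$.*

To each admissible $\Gamma\ne\mathbb N$ we attach explicit infinitesimal group schemes $U'\subset U$, where $U'$ generalizes $U_n$. Let $p^\nu$ be the largest power of $p$ dividing $a_0+1$.

**Theorem** (See Proposition 2.1 and Theorem 5.3). *The curve $X=X_\Gamma$ has*
$$2h^1(\mathcal O_X)=(p-1)\sum_{j<n}p^ja_j-p^n+1,\qquad
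\operatorname{Aut}_{X/K}=\begin{cases}U\rtimes\mathbb G_m&\text{if }p^\nu\notin\Gamma,\\ \mathbb G_a\cdot U'\cdot\mathbb G_m&\text{if }p^\nu\in\Gamma.\end{cases}$$

Write $\Omega_K=\Omega^1_{K/\mathbb F_p}$. Its dimension is the $p$-degree $\operatorname{pdeg}(K)$.

**Theorem** (See Theorems 6.3 and 6.4). *The twisted forms of $X_\Gamma$ over $K$ are exactly the curves $Y_c$ given by the explicit equations (6.1). A regular one exists if and only if $\operatorname{pdeg}(K)\ge\operatorname{edim}(\Gamma)-1$.*

In particular, we obtain equations for all non-smooth regular geometrically integral projective curves with two-dimensional automorphism group scheme (Corollary 6.5). Quasielliptic curves are the case of genus one. Our last main result settles the problem left open in [HS].

**Theorem** (See Theorem 7.1). *For $p^n\ge3$ we have*
$$H^1(K,\mathbb G_a\rtimes U_n\rtimes\mathbb G_m)=\Big(\coprod_{\alpha}K\big/\big\{u^{p^n}-v-\textstyle\sum_{i=1}^n\alpha_i^{p^{i-1}}v^{p^i}\mid u,v\in K\big\}\Big)\Big/K^\times,$$
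*where $\alpha_i$ runs over suitable representatives for $K/K^{p^{n-i+1}}$. For odd $p$, the corresponding twisted form of $X_{p,n}$ is regular if and only if $\alpha_1,\dots,\alpha_n$ are $p$-independent.*

There is also an exact criterion for $p=2$. For $n\le 2$ the theorem amends two statements in [HS], as explained in Section 7.

Several ideas come from earlier work. Schröer [S] restricted geometric singularities by descending intrinsic modules to the regular form, and his construction covers the plane semigroups $\langle p^n,a\rangle$. Frobenius subrings and their differentials were used by Bedoya and Stöhr [BS]. The necessity of our bound on the $p$-degree is an instance of Maddock's bound [Md], and the equations for forms of $\mathbb G_a$ are Russell's [R]. Related classifications concern actions of smooth groups (Laurent [L]) and $\mu_d$-normal curves (Martínez-Núñez and Terpereau [MT]). We do not classify non-monomial singularities, and we decide when two equations give isomorphic curves only for $X_{p,n}$.

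Here is the plan. Section 2 collects the arithmetic of admissible semigroups, and Section 3 shows that admissibility is necessary. In Section 4 we construct $U$ and prove sufficiency. Section 5 determines the automorphism group scheme, and Section 6 the twisted forms. Section 7 treats the curves $X_{p,n}$. Section 8 extends the classification to toric curves with two singularities.

## 2. Admissible semigroups

In this section we fix an admissible sequence and set
$$q=p^n,\quad b_j=p^ja_j,\quad z_j=T^{b_j},\quad y=z_n=T^q,\quad x=T^{-1},\quad A=K[T^\Gamma].$$
Condition (A1) says $pb_j=b_{j+1}+e_jq$. Hence the $a_j$ are non-increasing, and
$$b_j\equiv p^ja_0\pmod q.\tag{2.1}$$
In particular $a_j\equiv a_0\pmod p$ for $j<n$. A monomial in indeterminates $Z_0,\dots,Z_n$ is called *reduced* if the exponents of $Z_0,\dots,Z_{n-1}$ are less than $p$.

**Proposition 2.1.**

1. *Each $T^\gamma$ with $\gamma\in\Gamma$ is a unique reduced monomial in $z_0,\dots,z_n$. If $v_p(\gamma)=j\le n$, then $\gamma\in b_j+\Gamma$.*
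2. *We have $A=K[Z_0,\dots,Z_n]/(Z_j^p-Z_n^{e_j}Z_{j+1})_{j<n}$. For $j<n$, the ring $A_j=A\cap K[T^{p^j}]=K[z_j,\dots,z_n]$ is free over $A_{j+1}$ with basis $1,z_j,\dots,z_j^{p-1}$.*
3. *The embedding dimension is $1+\#\{j\mid e_j>0\}$, and $2h^1(\mathcal O_{X_\Gamma})=(p-1)\sum_{j<n}b_j-q+1$.*

*Proof.* The relations $z_j^p=y^{e_j}z_{j+1}$, applied successively for $j=0,\dots,n-1$, make every monomial reduced. Since $v_p(b_j)=j$, the $q$ sums $w=\sum_{j<n}c_jb_j$ with $0\le c_j<p$ are distinct modulo $q$. The valuation of a non-zero $w$ is the first index with $c_j\ne0$. This gives (1) and (2).

The $j$-th relation has a linear term, namely $Z_{j+1}$, exactly when $e_j=0$. This gives the embedding dimension. Finally, $h^1(\mathcal O_{X_\Gamma})$ is the number of gaps of $\Gamma$, which is
$$\sum_w\lfloor w/q\rfloor=\tfrac{p-1}2\sum_{j<n}b_j-\tfrac{q-1}2.\qquad\square$$

Thus $b_j$ is the smallest element of $\Gamma$ with valuation $j$, and $\Gamma$ determines the sequence up to the number of final entries $1$. If $\Gamma\ne\mathbb N$, some difference $a_j-a_{j+1}$ is positive, and (A1) bounds $n$. So there is a *longest* admissible sequence for $\Gamma$.

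**Examples 2.2.**

1. The sequences $(a,\dots,a,1)$ give the semigroups $\langle p^n,a\rangle$.
2. The sequence $(a_0,a_1,1)$ is admissible if and only if $a_0\in a_1+p\langle p,a_1\rangle$. For $p=2$, the semigroup $\langle4,6,9\rangle$ is admissible, whereas the complete intersection $\langle4,5,6\rangle$ is not.
3. For any $r_0\ge\dots\ge r_{n-1}\ge n$, the semigroup $\langle p^n,\ p^{r_j}-p^j\ (j<n)\rangle$ is admissible. Condition (A1) is immediate. In (A2) we have $p^i(a_i-a_j)=p^{r_i}-p^l$ with $i<l<r_i$. This is a multiple of $q$ if $l\ge n$, and equals $(p^{r_i}-p^{r_l})+b_l$ otherwise. The smallest choice $r_j=n$ gives $\Gamma_{p,n}$.

## 3. Singularities of regular curves

We now let $\Gamma$ be an arbitrary numerical semigroup. Let $R$ be a local Artin ring of characteristic $p$, and $\sigma$ an $R$-automorphism of $\hat A=R[[T^\Gamma]]$. It is continuous and extends to the total ring of fractions $R((T))$, in which $\epsilon=T\sigma(T)'/\sigma(T)$ is a unit. For $0\le i\le j$, consider the ideal
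$$I_{ij}=\big(T^{p^{j-i}\gamma}\mid\gamma\in\Gamma,\ v_p(\gamma)=i\big)\subset\hat A.$$

**Lemma 3.1.** *We have $I_{ij}=\epsilon^{p^j}\sigma(I_{ij})$.*

*Proof.* The subring $\hat A\cap R((T^{p^i}))$ is $\sigma$-stable. So is the closed $R$-span $C$ of its $p^{j-i}$-th powers. Let $\partial$ be the derivation $s\,\mathrm d/\mathrm ds$ of $R((s))$, where $s=T^{p^j}$. Then $\partial(C)$ generates the ideal $I_{ij}$. The chain rule gives $\partial\sigma(f)=\epsilon^{p^j}\sigma(\partial f)$, and the assertion follows. $\square$

If $\Gamma$ is admissible, then $I_{ij}=(T^{p^ja_i})$ for $i\le j\le n$, by Proposition 2.1. In this case the lemma yields
$$\sigma\big(T^{p^j(a_i-a_j)}\big)\in T^{p^j(a_i-a_j)}\hat A^\times\qquad\text{and}\qquad \mathrm d\sigma(z_0)/\mathrm dz_0=\epsilon\,\sigma(z_0)/z_0\in\hat A^\times.\tag{3.1}$$

**Theorem 3.2.** *Let $Y$ be a regular curve over $K$, and suppose that the $\bar K$-algebra $\bar K[[T^\Gamma]]$ is a complete local ring of $Y\otimes\bar K$. Then $\Gamma$ is admissible.*

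*Proof.* We may assume that $K$ is separably closed. By [Ar, Corollary 2.6], pointed schemes of finite type over a field with isomorphic complete local rings have a common étale neighborhood. In our situation it is defined over a finite extension $L$, which is purely inseparable. Therefore
$$S=L[[T^\Gamma]]=L\otimes_K\mathcal O$$
for a complete discrete valuation ring $\mathcal O$, with uniformizer $\pi$ and residue field $\kappa\subset L$. Write $[\kappa:K]=p^n$. Then $\operatorname{ord}_T(\pi)=\dim_L(S/\pi S)=p^n$, so $p^n\in\Gamma$. Let $b_j=p^ja_j$ be the smallest element of $\Gamma$ with valuation $j$. Then $a_j=1$ for $j\ge n$. We claim that $(a_0,\dots,a_n)$ is an admissible sequence for $\Gamma$.

Consider the local Artin ring $R=L\otimes_KL$. The two maps $L\to R$ give two $R$-isomorphisms $\hat A\to R\otimes_K\mathcal O$. We use the first as an identification, so the second becomes an automorphism $\sigma$. By faithfully flat descent, a non-zero monomial ideal of $S$ whose extension to $\hat A$ is $\sigma$-stable comes from $\mathcal O$. It is thus generated by a power of $\pi$.

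By Lemma 3.1, this applies to the monomial ideal $I_{jj}\cdot(\hat A:I_{jj})$. Hence $I_{jj}$ is invertible. It is then generated by one of its monomials, necessarily $T^{b_j}$. So each $\gamma\in\Gamma$ of valuation $j$ lies in $b_j+\Gamma$. By induction on $\gamma$, we get $\Gamma=\langle b_0,\dots,b_n\rangle$.

It also follows that $I_{ij}=(T^{p^ja_i})\subset I_{jj}$. By Lemma 3.1, the ideal $I_{ij}I_{jj}^{-1}=(T^{p^j(a_i-a_j)})$ is $\sigma$-stable, and so generated by a power of $\pi$. Thus $p^j(a_i-a_j)$ is a non-negative multiple of $p^n$. This proves (A1).

Next consider the second map $S\to R\otimes_K\mathcal O=\hat A$, followed by evaluation at $T=0$. Up to the order of the factors, this is
$$L\otimes_K\mathcal O\longrightarrow L\otimes_K\kappa\subset L\otimes_KL,$$
whose kernel is $\pi S$. For $j<n$ we have $b_j-p^n\notin\Gamma$, by minimality of $b_j$. So $T^{b_j}\notin\pi S$, and
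$$\text{the constant term of }\sigma(T^{b_j})\text{ is non-zero for }j<n.\tag{3.2}$$
For $i<j<n$ we now have
$$\sigma(T^{b_i})^{p^{j-i}}=\sigma\big(T^{p^j(a_i-a_j)}\big)\,\sigma(T^{b_j})=T^{p^j(a_i-a_j)}\cdot u\cdot\sigma(T^{b_j})$$
with $u\in\hat A^\times$. By (3.2), the coefficient of $T^{p^j(a_i-a_j)}$ is non-zero. It is the $p^{j-i}$-th power of the coefficient of $T^{p^i(a_i-a_j)}$ in $\sigma(T^{b_i})\in\hat A$. This proves (A2). $\square$

The singularity itself must be monomial here; the statement fails for value semigroups. For $p\ge3$ and $K=\mathbb F_p(s,t)$, the curve
$$w_1^p=t+y^{p+1},\qquad w_0^p=s+y^{p+2}+w_1y^{2p}$$
is regular at $y=0$. Over $\bar K$, its coordinate ring is generated by $T^{p^2}$, $T^{p^2+p}$ and $T^{p^2+2p}+T^{2p^2+p+1}$. The value semigroup has two minimal generators with the same $p$-adic valuation, so it is not admissible.

## 4. Infinitesimal group schemes and equivariant normality

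From now on, unless stated otherwise, $\Gamma\ne\mathbb N$ is admissible and $(a_0,\dots,a_n)$ is its longest sequence. We use the notation of Section 2, and put $X=X_\Gamma$ and $\nu=v_p(a_0+1)$. Automorphisms are written through their effect on functions.

For a $K$-algebra $R$, let $U(R)$ be the group of $R$-automorphisms $\sigma$ of $R[T^{\pm1}]$ that preserve $R[T^\Gamma]$ and $R[x]$ and satisfy
$$\sigma(y)=y,\qquad \mathrm d\sigma(z_0)=\mathrm dz_0.$$
This is a subgroup functor of $\operatorname{Aut}_{X/K}$. It is normalized by $\mathbb G_m$ and meets $\mathbb G_m$ trivially. Let $U'\subset U$ be the stabilizer of the point $x=0$.

Consider the finite set
$$D=\{m\ge-1\mid m\equiv a_0\ (\mathrm{mod}\ p),\ a_0-m\in\Gamma\}.$$
For $m\in D$, let $h(m)$ be the largest $h\le n$ such that $p^j(a_j-m)\in\Gamma$ for all $j<h$. For $m=-1$ we additionally demand $h\le\nu$. Condition (A2), together with (2.1), says that
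$$a_j\in D\quad\text{and}\quad h(a_j)>j\qquad(0\le j<n).\tag{4.1}$$

**Proposition 4.1.** *The functor $U$ is an infinitesimal group scheme with coordinate ring $K[\lambda_m\mid m\in D]/(\lambda_m^{p^{h(m)}})$. It acts by*
$$\sigma(z_j)=z_j+\sum_{m\in D}\lambda_m^{p^j}T^{p^j(a_j-m)}.\tag{4.2}$$
*The subgroup $U'$ is given by $\lambda_{-1}=0$, and equals $U$ if $-1\notin D$.*

*Proof.* The endomorphisms of $R[T^{\pm1}]$ fixing $y$ are given by $\sigma(T)=T\phi$ with $\phi^q=1$. Such a $\sigma$ is the identity modulo a nilpotent ideal of $R$. So it is bijective, and it preserves either of our two subrings as soon as it maps that subring into itself.

Since $a_0$ is prime to $p$, we may use $\psi=\phi^{a_0}=1+\sum_{m\in\mathbb Z}\lambda_mx^m$ as parameter. It is subject only to $\lambda_m^q=0$. By (2.1) we have $\sigma(z_j)=z_j\psi^{p^j}$. Therefore:

- $\mathrm d\sigma(z_0)=\mathrm dz_0$ means that $\lambda_m=0$ unless $m\equiv a_0\pmod p$.
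- $\sigma$ preserves $R[T^\Gamma]$ if and only if $\lambda_m^{p^j}=0$ whenever $p^j(a_j-m)\notin\Gamma$.

Assume these conditions, and set $\chi=\phi^{-(a_0+1)}$. From $\mathrm dz_0=-a_0x^{-a_0-1}\mathrm dx$ we get
$$\sigma(x)=x\psi\chi,\qquad \mathrm d\sigma(x)=\chi\,\mathrm dx.\tag{4.3}$$
As $\chi^q=1$, we have $\sigma(x)\in R[x]$ if and only if both $\chi$ and $x\psi$ lie in $R[x]$. The elements $\chi$ and $\psi^{p^\nu}$ are powers of each other. So this condition says that $\lambda_m=0$ for $m<-1$ and $\lambda_{-1}^{p^\nu}=0$. Finally, the constant term of $\sigma(x)$ is a unit times $\lambda_{-1}$. $\square$

The function $h$ is an analogue of the profile functions of Adams and Margolis [AM].

We use Brion's criterion [B2, Theorem 4.13]: a curve with an action of a finite group scheme is equivariantly normal if and only if the orbit of each closed point is a Cartier divisor.

**Proposition 4.2.** *The $U'$-orbit of the singular point is the Cartier divisor $y=0$. Hence $X$ is $U'$-normal.*

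*Proof.* By (4.2), the orbit map $A\to\mathcal O(U')$ sends $y$ to $0$, and $z_j$ to $\lambda_{a_j}^{p^j}$ for $j<n$. The reduced monomials $\prod_{j<n}z_j^{c_j}$ form a basis of $A/yA$. Their images $\prod\lambda_{a_j}^{c_jp^j}$ are distinct monomials, by uniqueness of $p$-adic expansions. They are non-zero by (4.1). So the kernel of the orbit map is $yA$. All other orbits lie in the smooth locus, where they are automatically Cartier. $\square$

**Theorem 4.3.** *For every numerical semigroup, the four conditions in the first theorem of the introduction are equivalent.*

*Proof.* The case $\Gamma=\mathbb N$ is trivial. Proposition 4.2 gives (1)⇒(2). By [HS, Theorem 9.1 and Proposition 9.2], an equivariantly normal geometrically integral curve whose singular points are rational acquires a regular twisted form over some field extension. This is (2)⇒(3). The implication (3)⇒(4) is clear, and (4)⇒(1) is Theorem 3.2. $\square$

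## 5. The automorphism group scheme

We compute $G=\operatorname{Aut}_{X/K}$ by a triangular decomposition, modeled on the open cell of an algebraic group (compare [CGP, §2.1]). Let $R$ be a local Artin $K$-algebra and $\hat A=R[[T^\Gamma]]$. Call a continuous $R$-automorphism of $R((T))$ *upper* if it sends $T$ into $T\cdot R[[T]]^\times$, and *lower* if it sends $T$ into $T\cdot R[x]^\times$. Each kind forms a group.

**Lemma 5.1.** *If $\tau$ is upper, $\rho$ is lower and $\tau(\hat A)=\rho(\hat A)$, then both preserve $\hat A$.*

*Proof.* Put $W=\tau(\hat A)$. Since $\tau$ is upper, the lowest exponent of any non-zero element of $W$ lies in $\Gamma$. Let $\operatorname{pr}\colon R((T))\to\hat A$ delete the monomials with exponent outside $\Gamma$.

Fix $\gamma\in\Gamma$. On the span of the $T^k$ with $k\in\Gamma$ and $k\le\gamma$, the map $\operatorname{pr}\circ\rho$ is triangular with units on the diagonal. So some $f\in W$ has $\operatorname{pr}(f)=T^\gamma$ and no exponent above $\gamma$. Its lowest exponent lies in $\Gamma$, which forces $f=T^\gamma$. Since $W$ is closed, we get $\hat A\subset W$.

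For any $f\in W$, the element $f-\operatorname{pr}(f)$ now lies in $W$ and has no exponent in $\Gamma$. So it vanishes, and $W=\hat A$. $\square$

**Lemma 5.2.** *A lower automorphism $\rho$ that preserves $\hat A$ belongs to $(U'\rtimes\mathbb G_m)(R)$.*

*Proof.* It preserves $R[x]$, $R[T^{\pm1}]$ and $R[T^\Gamma]$, and fixes the point $x=0$. After scaling, each $\rho(T^k)$ is $T^k$ plus terms with smaller exponent. All elements of $\Gamma$ below $a_0$ are divisible by $p$, so $\mathrm d\rho(z_0)=\mathrm dz_0$. Moreover $\rho(y)=\rho(T)^q=y+\delta$ for some $\delta\in R$. It remains to show $\delta=0$.

Suppose $\delta\neq0$. Comparing exponents in (3.1), we see that $\rho$ fixes each monomial $T^{p^j(a_i-a_j)}$ with $i\le j\le n$. In particular $(y+\delta)^{e_j}=y^{e_j}$, so $p$ divides every $e_j$. Furthermore,
$$\rho(z_i)^{p^{n-i}}=\rho(y^{a_i-1})\rho(y)=y^{a_i}+\delta y^{a_i-1}.$$
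Hence $T^{p^i(a_i-1)}$ occurs in $\rho(z_i)$, and $p^i(a_i-1)\in\Gamma$ for all $i<n$. These two facts say that $(a_0,\dots,a_n,1)$ is admissible. This contradicts our choice of the longest sequence. $\square$

**Theorem 5.3.** *If $p^\nu\notin\Gamma$, then $G=U\rtimes\mathbb G_m$. If $p^\nu\in\Gamma$, the translations of the affine line extend to $X$, and multiplication $\mathbb G_a\times U'\times\mathbb G_m\to G$ is an isomorphism of schemes.*

*Proof.* We may assume $K=\bar K$. A morphism of $K$-schemes locally of finite type is then an isomorphism if it is bijective on points with values in all finite local $K$-algebras $R$.

Any $\sigma\in G(R)$ preserves the smooth locus, so it acts on $R[x]$ and on $\hat A$. Let $t$ be the constant term of $\sigma(x)$. The translation $\tau(x)=x+t$ is upper, and $\rho=\sigma\tau^{-1}$ is lower. Since $\tau(\hat A)=\rho^{-1}(\hat A)$, the two lemmas show that $\tau$ preserves $\hat A$ and that $\rho\in(U'\rtimes\mathbb G_m)(R)$. The factorization $\sigma=\rho\tau$ is clearly unique.

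Suppose $p^\nu\notin\Gamma$, so that $\nu<n$. By (3.1), the series $\mathrm d\tau(z_0)/\mathrm dz_0=(1+tT)^{-(a_0+1)}$ lies in $\hat A$. Its coefficient at $T^{p^\nu}$ is a unit times $t^{p^\nu}$. Thus $t^{p^\nu}=0$. Then $\tau$ preserves $R[T^{\pm1}]$ and fixes $y$ and $\mathrm dz_0$, so $\tau\in U(R)$.

Suppose $p^\nu\in\Gamma$, and set $k=\min(\nu,n)$. Then $p^k\in\Gamma$, and $p^k$ divides each $p^j(a_j+1)$ by (2.1). For an indeterminate $t$, all exponents of
$$\tau(z_j)=\big(z_j+t^{p^j}T^{p^j(a_j+1)}\big)(1+tT)^{-p^j(a_j+1)}$$
therefore lie in $\Gamma$. This is the criterion of [HS, Proposition 5.1] for the $\mathbb G_a$-action to extend. $\square$

## 6. Equations for the twisted forms

Twisted forms of $X$ correspond to $G$-torsors in the fppf topology. We first reduce the structure group.

**Proposition 6.1.** *The map $H^1(K,U)\to H^1(K,G)$ is surjective.*

*Proof.* By Hilbert 90, it suffices to reduce each $G$-torsor $P$ to $U\rtimes\mathbb G_m$. So we may assume $p^\nu\in\Gamma$. Set $k=\min(\nu,n)$ and $s=x^{p^k}$. The $G$-action descends along $s\colon X\to\mathbb P^1$, because this holds for the three factors in Theorem 5.3.

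The orbit of $s=0$ is the affine line. Its stabilizer consists of the elements whose translation part satisfies $t^{p^k}=0$. Such translations lie in $U$, and $U$ fixes $s=0$ by (4.3). So the stabilizer is $U\rtimes\mathbb G_m$. We thus need a rational point on the twist of this affine line, which is open in the conic ${}^P\mathbb P^1$. A conic with an invertible sheaf of odd degree is a projective line. It therefore suffices to find a $G$-linearized invertible sheaf of odd degree on $\mathbb P^1$.

If $k=n$, the point $s=\infty$ is fixed by $G$, and we are done. Otherwise $1\le k=\nu<n$. Then $p^{n-1}\in\Gamma$, so $1=a_{n-1}\equiv a_0\equiv-1\pmod p$. Hence $p=2$, and $\ell=(a_0+1)/2^\nu$ is odd.

Consider the $\mathcal O_{\mathbb P^1}$-module $\mathcal O(-\ell\infty)\,\mathrm dx$ of rational differentials on $X$. It is stable under $\mathbb G_a$ and $\mathbb G_m$. On the two charts it is generated by $\mathrm dx$ and by $\mathrm dz_0=s^{-\ell}\mathrm dx$. The group $U'$ fixes the second generator and multiplies the first by $\chi\in R[s]^\times$. So the sheaf is $G$-linearized, of degree $-\ell$. $\square$

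For $m\in D$ and $j<h(m)$, let $M_{j,m}$ be the reduced monomial with $M_{j,m}(z)=T^{p^j(a_j-m)}$. It involves only $Z_{j+1},\dots,Z_n$, because $p$ divides $a_j-m$. Let $V_j\subset A_{j+1}$ be the span of the $M_{j,m}(z)$, with $V_n=0$. A *frame* over a $K$-algebra $R$ is a tuple $w=(w_0,\dots,w_n)$ with $w_j\in z_j+R\otimes V_j$.

**Lemma 6.2.** *Let $w$ be a frame. The reduced monomials in $w$ form an $R$-basis of $R\otimes A$. The $M_{j,m}(w)$ lie in $R\otimes V_j$, and form a basis of it if $R$ is a field.*

*Proof.* The first claim follows from Proposition 2.1(2), since $w_j-z_j\in R\otimes A_{j+1}$.

By (4.2), the $U$-submodule generated by $z_j$ is $Kz_j+V_j$. The subring $A_{j+1}$ is $U$-stable, hence so is the intersection $V_j$.

Now write $w_i=z_i+\sum_{l}g_{i,l}M_{i,l}(z)$ with indeterminates $g_{i,l}$, where $i<h(l)$. Since $M_{j,m}$ is reduced, the coefficient of any power of $T$ in $M_{j,m}(w)$ has degree less than $p$ in each $g_{i,l}$. On such polynomials, the substitution $g_{i,l}\mapsto\lambda_l^{p^i}\in\mathcal O(U)$ is injective, by uniqueness of $p$-adic expansions. It turns $M_{j,m}(w)$ into $\sigma(M_{j,m}(z))\in\mathcal O(U)\otimes V_j$, where $\sigma$ is the universal element of $U$.

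So the coefficients of all monomials outside $V_j$ vanish identically. The last claim follows by counting dimensions. $\square$

Given scalars $c=(c_{j,m})$ from $K$, indexed by $m\in D$ and $0\le j<h(m)$, let $B_c$ be the quotient of $K[Z_0,\dots,Z_n]$ by the equations
$$Z_j^p=Z_n^{e_j}Z_{j+1}+\sum_{m:\,h(m)>j}c_{j,m}M_{j,m}^p\qquad(0\le j<n).\tag{6.1}$$

**Theorem 6.3.** *Adding one smooth point to $\operatorname{Spec}B_c$ gives a twisted form $Y_c$ of $X$. Every twisted form of $X$ is isomorphic to some $Y_c$.*

*Proof.* We use the identities
$$y^{e_j}z_{j+1}=z_j^p,\qquad y^{e_j}M_{j+1,m}(z)=M_{j,m}(z)^p.\tag{6.2}$$
We first solve (6.1) by a frame over $\bar K$, descending from $w_n=y$. Suppose $w_{j+1},\dots,w_n$ are known. By (6.2) and Lemma 6.2, the right side of the $j$-th equation is the $p$-th power of some $w_j\in z_j+\bar K\otimes V_j$.

The resulting frame is defined over a finite extension $L$. The reduced monomials span $B_c$, since $Z_j$ satisfies a monic equation of degree $p$ over the later variables. By Lemma 6.2, the map $Z_j\mapsto w_j$ is an isomorphism $L\otimes B_c\to L\otimes A$.

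Put $R=L\otimes_KL$. The descent datum is an automorphism $\sigma$ of $R\otimes A$ that carries one pullback $w'$ of the frame to the other pullback $w''$. It fixes $y$, and
$$\sigma(z_j)=w_j''-\sigma(w_j'-z_j).$$
By descending induction and Lemma 6.2, the $\sigma(z_j)$ form a frame. In the notation of the proof of Proposition 4.1 we have $\sigma(z_j)=z_j\psi^{p^j}$. So $\psi$ involves only $\lambda_m$ with $m\in D$, and $\lambda_m^{p^{h(m)}}=0$. Thus $\sigma\in U(R)$. The descent datum therefore extends to $X$, preserving both affine charts, and defines $Y_c$.

Conversely, by Proposition 6.1 each twisted form is ${}^PX$ for a $U$-torsor $P$. Choose a finite extension $L$ trivializing $P$, and regard $B={}^PA$ as a $K$-form of $L\otimes A$. Since $U$ acts trivially on $(Kz_j+V_j)/V_j$, there is a frame $w$ over $L$ with entries in $B$.

By (6.2) and Lemma 6.2, the element $w_j^p-y^{e_j}w_{j+1}$ is an $L$-linear combination of the $M_{j,m}(w)^p$. All these elements lie in $B$, so the coefficients can be taken from $K$. We obtain a map $B_c\to B$, which becomes bijective over $L$ and hence is bijective. $\square$

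The only non-smooth point of $Y_c$ corresponds to the unique solution $\xi\in\bar K^{n+1}$ of (6.1) with $\xi_n=0$. In the vector space $(\bar K\otimes_K\Omega_K)\oplus\bigoplus_i\bar K\,\mathrm dZ_i$, set
$$\theta_j=\sum_mM_{j,m}(\xi)^p\,\mathrm dc_{j,m}+\begin{cases}\mathrm dZ_{j+1}&\text{if }e_j=0,\\ \xi_{j+1}\,\mathrm dZ_n&\text{if }e_j=1,\\0&\text{if }e_j\ge2.\end{cases}$$

**Theorem 6.4.** *The curve $Y_c$ is regular if and only if $\theta_0,\dots,\theta_{n-1}$ are linearly independent. A regular twisted form exists over $K$ if and only if $\operatorname{pdeg}(K)\ge\operatorname{edim}(\Gamma)-1$.*

*Proof.* Let $\mathfrak m\subset K[Z]$ be the maximal ideal of $\xi$, with residue field $\kappa$. The curve is regular if and only if its $n$ equations are linearly independent in $\mathfrak m/\mathfrak m^2$. This space injects into $\Omega^1_{K[Z]/\mathbb F_p}\otimes\kappa$, because $\kappa$ is formally smooth over $\mathbb F_p$ [Mt, Theorems 25.2 and 26.9]. Up to sign, the equations map to the $\theta_j$. This proves the first claim.

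Put $r=\operatorname{edim}(\Gamma)-1$. The $\mathrm dZ$-components of the $\theta_j$ form the Jacobian matrix of the geometric singularity, which has rank $n-r$. So independence requires $\dim\Omega_K\ge r$.

Conversely, suppose $\dim\Omega_K\ge r$. Exactly $r$ indices $j$ have $e_j>0$. For these choose $p$-independent scalars $c_{j,a_j}$, which is allowed by (4.1). Set all other coefficients to zero. Since $M_{j,a_j}=1$, the corresponding $\theta_j$ have independent components in $\bar K\otimes\Omega_K$. The remaining $\theta_j$ are distinct basis vectors $\mathrm dZ_{j+1}$. Hence $Y_c$ is regular. $\square$

**Corollary 6.5.** *Let $Y$ be a regular geometrically integral projective curve that is not smooth. Then $\dim\operatorname{Aut}_{Y/K}\le2$. Equality holds if and only if $Y$ is one of the curves $Y_c$ for an admissible $\Gamma\ne\mathbb N$ with $p^\nu\in\Gamma$.*

*Proof.* The reduced identity component of the automorphism group scheme of $Y\otimes\bar K$ lifts to the normalization [B1, Proposition 2.5.1]. It acts faithfully there and fixes the points above the singularities. Suppose its dimension is at least two. Then the normalization is $\mathbb P^1$, there is only one such point, and the group is $\mathbb G_a\rtimes\mathbb G_m$.

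Place this point at $T=0$. The complement of $x=0$ in $Y\otimes\bar K$ is affine, and its coordinate ring is a graded subring of $\bar K[T]$. So $Y$ is a twisted form of some $X_\Gamma$. Now apply Theorems 3.2, 5.3 and 6.3. $\square$

## 7. Non-abelian cohomology for the curves $X_{p,n}$

We now specialize to $\Gamma_{p,n}$ with $q=p^n\ge3$. Here $a_j=p^{n-j}-1$ for $j<n$, with $e_j=p-1$ for $j<n-1$ and $e_{n-1}=p-2$. Some $e_j$ is prime to $p$, so this is the longest sequence.

The elements of $\Gamma_{p,n}$ below $q$ are the numbers $q-p^i$ with $0\le i\le n$. Hence $D$ consists of $-1$ and the $p^i-1$ with $1\le i\le n$, and
$$h(-1)=n,\qquad h(p^i-1)=n-i+1.$$
By (4.3), the group $U'$ consists of the substitutions $x\mapsto x+\sum_{i=1}^n\lambda_ix^{p^i}$ with $\lambda_i^{p^{n-i+1}}=0$. This is the group $U_n$ of [HS], and Theorem 5.3 recovers $G=\mathbb G_a\rtimes U_n\rtimes\mathbb G_m$.

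For $\alpha=(\alpha_1,\dots,\alpha_n)\in K^n$ and $\beta\in K$, let $Y_{\alpha,\beta}$ be the twisted form (6.1) with equations
$$Z_j^p=Z_n^{p-1}Z_{j+1}+\alpha_{n-j}\quad(j\le n-2),\qquad Z_{n-1}^p=Z_n^{p-1}+\alpha_1+\beta Z_n^p.$$
The functions $u=Z_0/Z_n$ and $v=1/Z_n$ satisfy $\Phi_\alpha(u,v)=\beta$, where
$$\Phi_\alpha(u,v)=u^q-v-\sum_{i=1}^n\alpha_i^{p^{i-1}}v^{p^i}.$$
Put $q_i=p^{n-i+1}$, and choose a $K^{q_i}$-linear complement $S_i$ to the subfield $K^{q_i}\subset K$.

**Theorem 7.1.** *The curves $Y_{\alpha,\beta}$ define a bijection*
$$\Big(\coprod_{\alpha\in S_1\times\dots\times S_n}K/\Phi_\alpha(K\times K)\Big)\Big/K^\times\longrightarrow H^1(K,G),$$
*where $\mu\in K^\times$ acts by $\alpha_i\mapsto\mu^{q_i(1-p^i)}\alpha_i$ and $\beta\mapsto\mu^q\beta$.*

*For odd $p$, the curve $Y_{\alpha,\beta}$ is regular if and only if $\alpha_1,\dots,\alpha_n$ are $p$-independent. For $p=2$, it is regular if and only if the vectors*
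$$\mathrm d\alpha_i+\sqrt{\alpha_{i-1}}\,\mathrm d\alpha_1\in\bar K\otimes_K\Omega_K\qquad(2\le i\le n)$$
*are linearly independent.*

*Proof.* We start with the $U_n$-torsors. Let $N(R)$ be the group of skew polynomials $\gamma=1+\sum_{i=1}^n\gamma_iF^i$, with $F\lambda=\lambda^pF$, taken modulo terms of degree greater than $n$. The group $N$ contains $U_n$. It is an iterated extension of copies of $\mathbb G_a$, so $H^1(K,N)$ is trivial.

For $\lambda\in U_n(R)$, the untruncated product $\gamma\lambda$ has coefficients $\sum_{i+j=k}\gamma_i\lambda_j^{p^i}$. These vanish for $k>n$. For $k\le n$, their $q_k$-th powers equal $\gamma_k^{q_k}$. So the morphism
$$N\longrightarrow\mathbb A^n,\qquad\gamma\longmapsto(\gamma_1^{q_1},\dots,\gamma_n^{q_n})$$
is invariant under right multiplication by $U_n$. It is finite flat of degree $|U_n|$, so it identifies $N/U_n$ with $\mathbb A^n$. Its fibers $P_\alpha$ are $U_n$-torsors, and they give a bijection $N(K)\backslash K^n\to H^1(K,U_n)$ [G, §III.3.2].

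An element $\kappa\in N(K)$ acts by
$$(\kappa\alpha)_k=\alpha_k+\kappa_k^{q_k}+\sum_{0<i<k}\kappa_i^{q_k}\alpha_{k-i}.$$
Solving successively for $\kappa_1,\dots,\kappa_n$, we find exactly one $\kappa$ with $\kappa\alpha\in\prod S_k$. Hence $H^1(K,U_n)=\prod S_k$.

Next we twist $\mathbb G_a$. For $\gamma\in P_\alpha(R)$ define $\iota_\gamma(x)=(x+\sum\gamma_ix^{p^i},\,x^q)$. This is a homomorphism from $\mathbb G_a$ to the smooth curve $W_\alpha=\operatorname{Ker}\Phi_\alpha$, and $\iota_{\gamma\lambda}=\iota_\gamma\circ\lambda$. Over $\bar K$ it is unramified and bijective, hence an isomorphism. Thus ${}^{P_\alpha}\mathbb G_a=W_\alpha$. It follows that
$$H^1(K,{}^{P_\alpha}\mathbb G_a)=K/\Phi_\alpha(K\times K),$$
where the class of $\beta$ is the torsor $W_{\alpha,\beta}=\Phi_\alpha^{-1}(\beta)$.

For an extension $1\to E'\to E\to E''\to1$, the fiber of $H^1(K,E)\to H^1(K,E'')$ through a torsor $P$ is $H^1(K,{}^PE')$ modulo the group $({}^PE'')(K)$; see [HS, Theorem 10.1]. Apply this to the split extension $H=\mathbb G_a\rtimes U_n$. Twists of $U_n$ have only one rational point, so $H^1(K,H)$ is the disjoint union in the theorem.

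The $H$-torsor attached to $(\alpha,\beta)$ consists of the isomorphisms $\mathbb A^1\to W_{\alpha,\beta}$ of the form $x\mapsto\omega+\iota_\gamma(x)$, with $\omega\in W_{\alpha,\beta}$ and $\gamma\in P_\alpha$. Taking $\omega=(\beta^{1/q},0)$, we see that it descends $\bar K[x]$ to the subring $K[u,v]$ with $v=x^q$ and $\Phi_\alpha(u,v)=\beta$. The construction of $Y_{\alpha,\beta}$ gives the same subring. A descent datum on $X$ is determined by its restriction to $\mathbb A^1$, so the twisted curve is $Y_{\alpha,\beta}$.

Now apply the same description of fibers to $G=H\rtimes\mathbb G_m$. With Hilbert 90 we get $H^1(K,G)=H^1(K,H)/K^\times$, where $K^\times$ acts through conjugation on $H$. Let $(\alpha',\beta')$ be obtained from $(\alpha,\beta)$ by the formula in the theorem. The map $(u,v)\mapsto(\mu u,\mu^qv)$ carries $W_{\alpha,\beta}$ to $W_{\alpha',\beta'}$. Combined with $x\mapsto\mu x$, it matches the two torsors of parametrizations. So the action is as stated.

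Finally, we apply Theorem 6.4, where now $\xi_j^p=\alpha_{n-j}$ for $j<n$. For odd $p$ we get $\theta_j=\mathrm d\alpha_{n-j}$. For $p=2$ we get
$$\theta_{n-1}=\mathrm d\alpha_1+\mathrm dZ_n,\qquad\theta_{n-i}=\mathrm d\alpha_i+\sqrt{\alpha_{i-1}}\,\mathrm dZ_n\quad(2\le i\le n).$$
Eliminating $\mathrm dZ_n$ gives the criterion. $\square$

In particular, $X_{p,n}$ has a regular twisted form over $K$ exactly when $\operatorname{pdeg}(K)\ge n$ for odd $p$, and exactly when $\operatorname{pdeg}(K)\ge n-1$ for $p=2$.

For $n\le2$ there are two differences from [HS], apart from signs. First, the quotient by $K^\times$ does not appear in [HS, Theorem 11.7]. It is needed: over $\mathbb F_p(t)$, the parameters $\alpha_1=t$ and $\alpha_1=t^{1+q(1-p)}$, with all others zero, are distinct modulo $K^q$ but give isomorphic curves. Second, [HS, Proposition 11.8] asserts regularity whenever $\alpha_1\notin K^p$. For $n=2$ and odd $p$, one also needs $\alpha_2\notin K^p(\alpha_1)$.

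## 8. Toric curves with two singularities

Regular curves are geometrically unibranch. So the only other projective toric curves that can have regular twisted forms are
$$X_{\Gamma,\Delta}=\operatorname{Spec}K[T^\Gamma]\cup\operatorname{Spec}K[x^\Delta],$$
with numerical semigroups $\Gamma,\Delta\ne\mathbb N$. By Theorem 3.2, both must be admissible, and we assume this. For all $j\ge0$, let $p^ja_j$ and $p^ja'_j$ be their smallest elements of valuation $j$. In this section we put $\nu=v_p(a_0+a_0')$.

**Theorem 8.1.** *The curve $X_{\Gamma,\Delta}$ has a regular twisted form over some field extension if and only if the following holds, and also holds with $\Gamma$ and $\Delta$ interchanged: whenever $a_j>1$, we have*
$$p^i(a_i'+a_j)\in\Delta\ \text{ for all }i\le j,\qquad\text{and}\qquad p^\nu a_j\in\Delta\ \text{ if }\nu\le j.$$

*Proof.* Let $U'$ be the group attached to $\Gamma$, and let $H\subset U'$ be the subgroup preserving $K[x^\Delta]$. We first compute $H$. Take $\sigma\in U'(R)$ with $R$ local Artin, and let $\phi,\psi\in R[x]^\times$ be as in the proof of Proposition 4.1. Put $z_i'=x^{p^ia_i'}$ and $\chi=\phi^{-(a_0+a_0')}$. Then
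$$\mathrm d\sigma(z_0')=\chi\,\mathrm dz_0',\qquad\sigma(z_i')=z_i'\,\psi^{p^i}\chi^{p^i}\phi^{p^i(a_0'-a_i')}.$$
The last factor is a unit of $R[x^\Delta]$, by (2.1) for $\Delta$. Using (3.1) for $\Delta$, we see that $\sigma\in H(R)$ if and only if $\chi$ and all $z_i'\psi^{p^i}$ lie in $R[x^\Delta]$. Since $\chi$ and $\psi^{p^\nu}$ are powers of each other, $H$ is defined by
$$\lambda_m^{p^\nu}=0\ \text{ if }p^\nu m\notin\Delta,\qquad\lambda_m^{p^i}=0\ \text{ if }p^i(a_i'+m)\notin\Delta.$$
In view of (4.1), the condition in the theorem says that $\lambda_{a_j}^{p^j}\ne0$ on $H$ whenever $a_j>1$.

Suppose this holds. Let $k\le n$ be the first index such that the $H$-orbit map of the point $T=0$ sends $z_k$ to zero. Then $a_k=1$, so the reduced monomials in $z_0,\dots,z_{k-1}$ span $A/z_kA$. As in Proposition 4.2, their images are linearly independent. The orbit is thus the Cartier divisor $z_k=0$, and the first chart is $H$-normal.

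By symmetry, the second chart is equivariantly normal for another infinitesimal group of automorphisms of $X_{\Gamma,\Delta}$. Some Frobenius kernel of the automorphism group scheme contains both groups, and the curve is equivariantly normal for it. A regular twisted form exists as in Theorem 4.3.

Conversely, suppose a regular twisted form exists. As in the proof of Theorem 3.2, its descent datum is an automorphism $\sigma$ of $X_{\Gamma,\Delta}\otimes R$. Here $R$ is local Artin, and $\sigma$ is trivial modulo the maximal ideal $\mathfrak m$.

We can write $\sigma=\tau\rho$ with $\tau(T)\in T\cdot R[T]^\times$ and $\rho(T)\in T\cdot R[x]^\times$. Indeed, suppose this is achieved modulo $\mathfrak m^l$. Then $\tau^{-1}\sigma\rho^{-1}$ sends $T$ to $T(1+f_++f_-)$ with $f_+\in\mathfrak m^l[T]$ and $f_-\in\mathfrak m^l[x]$. Modulo $\mathfrak m^{2l}$, this is the composition of $T\mapsto T(1+f_+)$ and $T\mapsto T(1+f_-)$. So the factorization exists by induction.

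Apply Lemma 5.1 at both singular points. It shows that $\rho$ preserves $R[T^\Gamma]$ and $R[x^\Delta]$. By Lemma 5.2, $\rho$ lies in $H(R)$ after scaling. Since $\tau$ does not change constant terms in $R[T]$, statement (3.2) shows that $\rho(z_j)$ has non-zero constant term whenever $a_j>1$. By (4.2), this means $\lambda_{a_j}^{p^j}\ne0$. The same argument applies with $\Gamma$ and $\Delta$ interchanged. $\square$
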